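\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\T}{\theta}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\begin{document}
\allowdisplaybreaks

\title[Periodic solutions and torus by first-order averaging]
{Periodic solutions and invariant torus in the R\"ossler System by first-order averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The origin of the R\"ossler System is a zero-Hopf equilibrium along two lines of parameters. C\^andido, Novaes, and Valls obtained a torus bifurcation near the first line and a periodic solution near the second, using averaged functions of order up to five. We give a short proof of their two theorems that uses only first-order means and can be checked by hand. The stability of the torus is read from the divergence of the vector field with respect to a suitable volume form. It depends only on the sign of the parameter $a$. This removes a nondegeneracy hypothesis and corrects the original criterion, which gives the wrong sign on part of the first line.
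\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The {\it R\"ossler System}
\begin{equation}\label{sr}
\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=bx-cz+xz
\end{equation}
goes back to R\"ossler's search, in 1976, for a minimal model of chaos \cite{Ro}. Some of its recurrent motions are born at {\it zero-Hopf equilibria}, where the linearization has eigenvalues $0$ and $\pm i\om\neq0$. The origin is such a point in two cases.

\smallskip

\noindent{\bf Case A}: $(a,b,c)=(\ov a,1,\ov a)$ with $0<|\ov a|<\sqrt2$.

\smallskip

\noindent{\bf Case B}: $(a,b,c)=(0,\om^2-1,0)$ with $\om>0$.

\smallskip

In 2007, Algaba et al.\ \cite{Al} studied resonances of periodic orbits of \eqref{sr} and indicated a torus bifurcation. In 2012, Gazor and Mokhtari \cite{GM} computed normal forms of the unperturbed singularity of Case A. In 2014, Llibre \cite{Ll} found a periodic solution near Case A by first-order averaging. In 2019, C\^andido, Novaes, and Valls \cite{CNV} obtained an invariant torus around that solution, and also a periodic solution near Case B. Later work includes the normal form analysis of Zeng and Yu \cite{ZY}, the normal hyperbolicity of the torus, due to Novaes and Pereira \cite{NP}, and the study of the classical form of the system by Llibre and Szumi\'nski \cite{LS}.

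The proof in \cite{CNV} rests on the higher order theories of \cite{CLN,CN} and on $k$-determined hyperbolicity. It needs averaged functions of order up to five, some too long to be printed. Our aim is to replace it by an elementary argument. We use the Implicit Function Theorem, Liouville's formula, and the classical Neimark--Sacker Theorem, and we average only trigonometric polynomials of degree at most four.

This paper has the following plan. The periodic solutions are constructed in Section \ref{sec:ps}, and their stability is determined in Section \ref{sec:stab}. Section \ref{sec:it} treats the torus. Section \ref{sec:ex} compares our stability criterion with that of \cite{CNV}, and Section \ref{sec:dis} discusses the method and its sources.

\bigskip

For {\bf Case A}, let $0<|\ov a|<\sqrt2$ and
\begin{equation}\label{pvA}
(a,b,c)=(\ov a,1,\ov a)+\e(\al_1,\beta_1,\ga_1)+\e^2(\al_2,\beta_2,\ga_2)+\CO(\e^3).
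\end{equation}
Set $\ov\ga_1=\al_1-\ov a\beta_1$, $d_1=\ga_1-\ov\ga_1$, and
\[
d_0=\big(\al_1-\ga_1+\ov a\beta_1(\ov a^2-1)\big)\big((\al_1-\ga_1)(\ov a^2-1)+\ov a\beta_1\big).
\]

\begin{mtheorem}\label{tA}
Assume \eqref{pvA}.
\begin{itemize}
\item[(i)] If $d_0>0$, then for small $\e\neq0$ system \eqref{sr} has a periodic solution $\f(t,\ga_1,\e)$ that tends to the origin as $\e\to0$. For $\e>0$, it is asymptotically stable if $d_1>0$ and unstable if $d_1<0$.
\item[(ii)] Suppose that $d_0>0$ at $\ga_1=\ov\ga_1$, that is, $\beta_1\ne0$. There are a smooth function $\ga(\e)=\ov\ga_1+\CO(\e)$ and, for each small $\e>0$, an open interval $J_\e\ni\ga(\e)$ such that a unique invariant torus bifurcates from $\f$ as $\ga_1$ crosses $\ga(\e)$. For $\ga_1\in J_\e$, this torus exists exactly when $\ov a\,(\ga_1-\ga(\e))>0$, and it surrounds $\f$. If $\ov a>0$, the torus is unstable and $\f$ is asymptotically stable. If $\ov a<0$, the torus is asymptotically stable and $\f$ is unstable.
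\end{itemize}
\end{mtheorem}

As in \cite{CNV}, uniqueness refers to a neighborhood of $\f$ that may depend on $\e$. Statement (i) follows from Propositions \ref{p1} and \ref{p3}, and statement (ii) is Proposition \ref{p5}.

Statement (ii) differs from the one in \cite{CNV} in one respect. There it is assumed that
\begin{equation}\label{l1}
\ell_1=12\pi\ov a^4(\ov a^4-16)-\ov a\,(4\ov a^8-12\ov a^6+193\ov a^4-640\ov a^2-144)\sqrt{2-\ov a^2}
\end{equation}
is nonzero, and the sign of $\ell_1$ replaces that of $\ov a$ in the conclusions. {\it In that form the statement is false for $\ov a$ close to $\sqrt2$.} Theorem \ref{tA} implies it whenever $\ov a\ell_1>0$, which includes every admissible $\ov a\le1$, and corrects it whenever $\ov a\ell_1<0$ (see Section \ref{sec:ex}).

\bigskip

For {\bf Case B}, let $\om>0$, $\om\notin\{1,\sqrt2\}$, $\ga_1\neq0$, and
\begin{equation}\label{pvB}
(a,b,c)=(0,\om^2-1,0)+\sum_{i=1}^3\e^i(\al_i,\beta_i,\ga_i)+\CO(\e^4).
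\end{equation}
Set $\la_1=\ga_1(\om^2-2)$, $\la_2=\ga_1(1-\om^2)$, and
\[
\delta=\frac{\beta_1\ga_2+\beta_2\ga_1+\ga_1^3(\om^4-3\om^2+2)+\ga_3(\om^2-1)-\al_3}{\ga_1(1-\om^2)}.
\]

\begin{mtheorem}\label{tB}
Assume \eqref{pvB} with $\al_1=\ga_1(\om^2-1)$, $\al_2=\beta_1\ga_1+\ga_2(\om^2-1)$, and $\delta>0$. Then for small $\e\ne0$ system \eqref{sr} has a periodic solution that tends to the origin as $\e\to0$. For $\e>0$, it is asymptotically stable if $\la_1<0$ and $\la_2<0$, and unstable if $\la_1>0$ or $\la_2>0$.
\end{mtheorem}

Theorem \ref{tB} is the second theorem of \cite{CNV}, unchanged. It follows from Propositions \ref{p2} and \ref{p4}.

Throughout, $\CO(\e^j)$ means $\e^j$ times a function that is smooth in all variables and parameters, including at $\e=0$. Such estimates can therefore be differentiated. (In Theorems \ref{tA}(i) and \ref{tB}, a merely bounded remainder in \eqref{pvA} or \eqref{pvB} is also allowed: treat it as a further parameter in a compact set.)

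\section{Bifurcation of periodic solutions}\label{sec:ps}

In both cases $b\neq0$ for small $\e$. The substitution $z=b(e^u-1)$ turns \eqref{sr}, near the origin, into
\begin{equation}\label{su}
\dot x=-y-b(e^u-1),\qquad \dot y=x+ay,\qquad \dot u=x-c(1-e^{-u}).
\end{equation}
We write $k=bc-a$.

\subsection{First-order averaging}
Consider a smooth system on $(\R/2\pi\mathbb Z)\times U$, with $U\subset\R^2$ open, of the form
\begin{equation}\label{sf}
\dot\T=\om_0+\CO(\e),\qquad \dot\xi_i=\e^{m_i}F_i(\T,\xi,\e),\quad i=1,2,
\end{equation}
where $\om_0>0$ and the $m_i$ are positive integers. Let $T=2\pi/\om_0$, and let $\Pi$ be the Poincar\'e map of the section $\T=0$. On compact subsets of $U$, it is defined and smooth for small $\e$. For a smooth function $\Phi(\T,\xi,\e)$, put
\[
\av\Phi(\xi)=\frac1{2\pi}\int_0^{2\pi}\Phi(\T,\xi,0)\,d\T .
\]

\begin{lemma}\label{lav}
\begin{itemize}
\item[(a)] Along the orbit from $\xi$ to $\Pi(\xi)$, one has $\int\Phi\,dt=T\av\Phi(\xi)+\CO(\e)$.
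\item[(b)] If $\xi^*$ is a simple zero of $G=(\av{F_1},\av{F_2})$, then $\Pi$ has a fixed point $\xi^*+\CO(\e)$, at which
\[
D\Pi=I+\operatorname{diag}(\e^{m_1},\e^{m_2})\big(T\,DG(\xi^*)+\CO(\e)\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The integral in (a) is smooth in $(\xi,\e)$. For $\e=0$ the orbit is $t\mapsto(\om_0t,\xi)$, and (a) follows. Taking $\Phi=F_i$ gives $\e^{-m_i}(\Pi_i(\xi)-\xi_i)=TG_i(\xi)+\CO(\e)$. Now (b) follows from the Implicit Function Theorem.
\end{proof}

\subsection{Existence of Periodic Solutions - Case A}\label{sec:A}
Take $p=\dot u$ and $q=-y-z-ap$ as coordinates in place of $x$ and $y$, and write $v=ce^{-u}$. Then $x=p+c-v$, and \eqref{su} becomes
\begin{equation}\label{sA}
\dot u=p,\qquad \dot p=q-fp,\qquad \dot q=h-gp,
\end{equation}
where $f$, $g$, $h$ are the functions of $u$ given by
\[
f=v-a,\qquad g=1+\frac{bc}v-av,\qquad h=\frac{(v-c)(v-ab)}v .
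\]
Notice that $\dot f=-vp$ and that the divergence of \eqref{sA} is $-f$.

In Case A we write $\om=\sqrt{2-a^2}$. Since $c\ne0$, the function $f$ can replace $u$ as a coordinate. Define $(\T,r,s)$, with $r>0$, by
\begin{equation}\label{cA}
f=\e(s+r\cos\T),\qquad p=\e\,\frac{\om}{a}\,r\sin\T,\qquad q=\e\,\frac{\om^2}{a}\,r\cos\T .
\end{equation}
We have $k=\e d_1+\CO(\e^2)$ and
\begin{equation}\label{gh}
g=\om^2-af+\frac{k-f}{v},\qquad h=\frac{\e^2}{a}\,Q(s+r\cos\T)+\CO(\e^3),
\end{equation}
where $Q(s)=(s-\ga_1+\al_1)(s-\ov a\beta_1)$. In particular, $g=\om^2+\CO(\e)$. Also $Q'(s)=2s-d_1$, and $Q(d_1/\ov a^2)=-d_0/\ov a^4$ factor by factor.

Two conventions will be used for Case A. In every formula for a mean, $a$ and $\om$ take their values at $\e=0$. A term is called {\it odd} if it is odd in $\T$, so that its mean vanishes. The function $p$ is odd, while $q$ and all functions of $u$ are even.

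\begin{proposition}\label{p1}
If $d_0>0$, then for small $\e\ne0$ system \eqref{sr} has a periodic solution of size $\CO(\e)$.
\end{proposition}

\begin{proof}
From \eqref{sA} and \eqref{cA}, we get $\dot\T=\om+\CO(\e)$ and
\begin{align*}
\e^2\,\frac{\om^4}{a^2}\,r\dot r&=q\dot q+\om^2p\dot p=qh-\om^2fp^2+(\om^2-g)pq,\\
\e\dot s&=\dot f-\frac a{\om^2}\,\dot q=-\frac a{\om^2}\,h+\Big(\frac{ag}{\om^2}-v\Big)p .
\end{align*}
The right-hand sides are $\CO(\e^3)$ and $\CO(\e^2)$, respectively, and their last terms are odd. So the system has the form \eqref{sf} with $\xi=(r,s)$ and $m_1=m_2=1$. The means of $Q(s+r\cos\T)$ and $\cos\T\,Q(s+r\cos\T)$ are $Q(s)+r^2/2$ and $rQ'(s)/2$. Hence
\begin{equation}\label{GA}
G(r,s)=\frac1{2\om^2}\Big(r(a^2s-d_1),\ -2Q(s)-r^2\Big).
\end{equation}
This vanishes at $\xi^*=(\sqrt{2d_0}/\ov a^2,\ d_1/\ov a^2)$, where
\begin{equation}\label{trA}
\operatorname{tr}DG(\xi^*)=-\frac{d_1}{\ov a^2},\qquad \det DG(\xi^*)=\frac{d_0}{\ov a^2(2-\ov a^2)^2}>0 .
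\end{equation}
Lemma \ref{lav}(b) gives a periodic solution. Along it, $u$, $p$, $q$ are $\CO(\e)$, and hence so are $x$, $y$, $z$.
\end{proof}

\subsection{Existence of Periodic Solutions - Case B}
The hypotheses of Theorem \ref{tB} give
\begin{equation}\label{parB}
\begin{gathered}
a=-\e\la_2+\CO(\e^2),\qquad a-c=\e\la_1+\CO(\e^2),\\
k=\e^3\la_2(\delta+\ga_1\la_1)+\CO(\e^4).
\end{gathered}
\end{equation}
For $a=c=0$, system \eqref{su} has the first integrals
\[
K=y-u,\qquad H=\tfrac12(x^2+y^2)+b(e^u-1-u).
\]
We correct them slightly, so that their derivatives are already as small as the effect we wish to detect:
\[
S=K+cx,\qquad E=H+ac\,u^2+\frac{2a}{1+b}\,Sx .
\]

\begin{proposition}\label{p2}
Under the hypotheses of Theorem \ref{tB}, for small $\e\ne0$ system \eqref{sr} has a periodic solution of size $\CO(\e)$.
\end{proposition}

\begin{proof}
Define $(\T,r,s)$, with $r>0$, by
\[
u=\e r\cos\T,\qquad x=-\e\om r\sin\T,\qquad S=\e^2s .
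\]
Then $K=\e^2(s+\ga_1\om r\sin\T)+\CO(\e^3)$. Substituting $y=u+K$ in \eqref{su}, we find
\begin{align*}
\dot u&=x-cu+\CO(\e^3),\\
\dot x&=-(1+b)u-K-\tfrac12bu^2+\CO(\e^3),\\
\dot S&=(a-c)y+c(1-e^{-u})-bc(e^u-1)=(a-c)K-\tfrac12c(1+b)u^2+\CO(\e^4),\\
\dot H&=ay^2-bc(e^u+e^{-u}-2)=-ku^2+2auK+aK^2-\tfrac1{12}bcu^4+\CO(\e^6).
\end{align*}
In $\dot E$, the terms $2auK$, $2acux$, and $-2aSu$ cancel. What remains is
\begin{equation}\label{dE}
\dot E=-(k+2ac^2)u^2-\frac{bc}{12}u^4+aK^2+\frac{2a}{1+b}\Big(x\dot S-SK-\frac b2Su^2\Big)+\CO(\e^6),
\end{equation}
which is $\CO(\e^5)$. The function $\rho=2E/(\e\om)^2=r^2+\CO(\e)$ can replace $r$ as a coordinate. Since $\dot\T=\om+\CO(\e)$, the system has the form \eqref{sf} with $\xi=(\rho,s)$, $m_1=3$, and $m_2=1$.

By \eqref{parB}, the equation for $S$ gives
\[
G_2=\la_1s-\tfrac14\ga_1\om^2\rho .
\]
Averaging \eqref{dE} term by term gives
\begin{align*}
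\av{\e^{-5}\dot E}=-\la_2\Big[&(\delta+\ga_1\la_1-2\ga_1^2)\frac\rho2-\frac{\rho^2}{32}+\Big(s^2+\ga_1^2\om^2\frac\rho2\Big)\\
&-\frac2{\om^2}\Big(\ga_1\la_1\om^2\frac\rho2+s^2+\frac{\om^2-1}4\,s\rho\Big)\Big].
\end{align*}
The terms containing $\ga_1$ cancel, because $\la_1=\ga_1(\om^2-2)$. Therefore
\[
G_1=-\frac{\la_2}{\om^2}\Big(\delta\rho-\frac{\rho^2}{16}+\frac{2(\om^2-2)}{\om^2}\,s^2-\frac{\om^2-1}{\om^2}\,s\rho\Big).
\]
On the line $G_2=0$ we have $s=\om^2\rho/(4\om^2-8)$, and the last two terms in the parentheses add up to $-\rho^2/8$. On this line, then,
\[
G_1=\frac{\la_2}{\om^2}\,\rho\Big(\frac{3\rho}{16}-\delta\Big).
\]
So $G$ has a zero $\xi^*$ with $\rho=16\delta/3>0$. The determinant of $DG(\xi^*)$ is $\partial_sG_2$ times the $\rho$-derivative of $G_1$ along the line, so
\begin{equation}\label{detB}
\partial_sG_2=\la_1,\qquad \det DG(\xi^*)=\frac{\la_1\la_2\delta}{\om^2}\neq0 .
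\end{equation}
Lemma \ref{lav}(b) completes the proof.
\end{proof}

\section{Stability of Periodic Solutions}\label{sec:stab}

A periodic solution is (orbitally) asymptotically stable if both eigenvalues of $D\Pi$, its {\it multipliers}, lie inside the unit circle. It is unstable if one of them lies outside. In this section, $\e>0$ is small.

\begin{proposition}[Case A]\label{p3}
The solution of Proposition \ref{p1} is asymptotically stable if $d_1>0$ and unstable if $d_1<0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lav}(b), the multipliers are $1+\e T\eta+o(\e)$, where $\eta$ runs over the eigenvalues of $DG(\xi^*)$. By \eqref{trA}, the real parts of both eigenvalues have the sign of $-d_1$.
\end{proof}

\begin{proposition}[Case B]\label{p4}
The solution of Proposition \ref{p2} is asymptotically stable if $\la_1<0$ and $\la_2<0$, and unstable if $\la_1>0$ or $\la_2>0$.
\end{proposition}

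\begin{proof}
By Lemma \ref{lav}(b) and \eqref{detB}, the matrix $D\Pi-I$ has trace $\e T\la_1+\CO(\e^2)$ and determinant $\e^4T^2\la_1\la_2\delta/\om^2+\CO(\e^5)$. So the multipliers are real and equal to
\[
1+\e T\la_1+\CO(\e^2)\qquad\text{and}\qquad 1+\e^3T\la_2\delta/\om^2+\CO(\e^4).
\]
The claim follows because $\delta>0$.
\end{proof}

\section{Bifurcation of an Invariant Torus}\label{sec:it}

\subsection{The Lyapunov coefficient and the change of area}
Let a smooth planar map $\Pi$ have a fixed point with multipliers $\mu,\ov\mu$, where $|\mu|=1$ and $\mu^j\neq1$ for $j=1,2,3,4$. In a suitable complex coordinate $\zeta$,
\begin{equation}\label{nf}
\Pi(\zeta)=\mu\zeta\,(1+c_1|\zeta|^2)+O(|\zeta|^4).
\end{equation}
The number $\ell=\operatorname{Re}c_1$ is the {\it first Lyapunov coefficient}. We use the following classical result.

\begin{theorem}[Neimark--Sacker; see {\cite[Section 4.7]{Ku}}]\label{NS}
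Let $\Pi$ be the member $\tau=0$ of a smooth family of maps $\Pi_\tau$, and let $\mu(\tau)$ be the continuation of the multiplier $\mu$. Assume that $\ell\ne0$ and $\frac{d}{d\tau}|\mu(\tau)|<0$ at $\tau=0$. Then the fixed point has a neighborhood in which, for small $|\tau|$, the map $\Pi_\tau$ has an invariant closed curve exactly when $\ell\tau>0$. This curve is unique, surrounds the fixed point, and shrinks to it as $\tau\to0$. It is attracting if $\ell<0$ and repelling if $\ell>0$.
\end{theorem}

The next lemma gives the sign of $\ell$ without computing the normal form.

\begin{lemma}\label{larea}
Let $\Pi_\e=\mathrm{Id}+\CO(\e)$ be maps of the $(r,s)$-plane, with fixed points $\xi_\e=(r^*,0)+\CO(\e)$ whose multipliers $\mu,\ov\mu$ satisfy
\[
|\mu|=1,\qquad \mu=1+i\nu\e+\CO(\e^2),\qquad \nu>0 .
\]
Suppose that for each small $\e>0$ there is a smooth area form $\sigma_\e$ near $\xi_\e$ such that
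\[
\Pi_\e^*\sigma_\e=e^{\Lambda}\sigma_\e,\qquad \Lambda=\e^2(Ls^2+L_0)+\CO(\e^3),
\]
with constants $L\neq0$ and $L_0$. Then $\ell$ has the sign of $L$ for small $\e>0$.
\end{lemma}

\begin{proof}
We first check that the coordinate $\zeta$ in \eqref{nf} can be chosen smooth in $\e$ up to $\e=0$. The matrix $(D\Pi_\e(\xi_\e)-I)/\e$ is smooth in $\e$ and has the simple eigenvalues $\pm i\nu$ at $\e=0$. So it can be diagonalized smoothly. Next, the monomials $\zeta^j\ov\zeta{}^{\,l}$ with $j+l\in\{2,3\}$ and $j-l\neq1$ are removed, degree by degree, by polynomial substitutions. The coefficient of each substitution is the coefficient to be removed, divided by
\[
\mu^j\ov\mu^{\,l}-\mu=i\nu(j-l-1)\e+\CO(\e^2).
\]
The numerator is $\CO(\e)$, because the map is $\mathrm{Id}+\CO(\e)$ at every stage. Hence the quotient is smooth at $\e=0$.

Now fix $\e>0$, and write $\sigma_\e$ as $\pm e^\psi$ times the Euclidean area form of the $\zeta$-plane. By \eqref{nf}, the Jacobian of $\Pi_\e$ is $|\partial_\zeta\Pi_\e|^2-|\partial_{\ov\zeta}\Pi_\e|^2=1+4\ell|\zeta|^2+O(|\zeta|^3)$. Thus
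\[
\Lambda(\zeta)=\psi(\mu\zeta)-\psi(\zeta)+4\ell|\zeta|^2+O(|\zeta|^3).
\]
Take means over the circles $|\zeta|=\text{const}$. The terms with $\psi$ cancel, while the mean of $\Lambda$ is $\Lambda(0)+\frac14\Delta_\zeta\Lambda(0)|\zeta|^2+O(|\zeta|^3)$. Since $s=\CO(\e)$ at $\zeta=0$, we obtain
\[
16\,\ell=\Delta_\zeta\Lambda(0)=2\e^2L\,|\nabla_\zeta s(0)|^2+\CO(\e^3).
\]
Finally, $\nabla_\zeta s(0)\neq0$ also at $\e=0$, because $s$ is a coordinate function.
\end{proof}

\subsection{The torus - Case A}
We return to the notation of Section \ref{sec:A}.

\begin{proposition}\label{p5}
Statement (ii) of Theorem \ref{tA} holds.
\end{proposition}

\begin{proof}
{\it Step 1: the critical curve.} At $\ga_1=\ov\ga_1$ we have $d_1=0$, $d_0=\ov a^6\beta_1^2>0$, $\xi^*=(r^*,0)$, and $Q(s)=s^2-\ov a^2\beta_1^2$. By \eqref{trA} and Lemma \ref{lav}(b), for $\ga_1$ near $\ov\ga_1$ the fixed point of $\Pi$ depends smoothly on $(\ga_1,\e)$ and has non-real multipliers $\mu,\ov\mu$, with
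\[
\frac{|\mu|^2-1}{\e}=\frac{\det D\Pi-1}\e=-\frac{T}{\ov a^2}(\ga_1-\ov\ga_1)+\CO(\e).
\]
The Implicit Function Theorem gives a smooth curve $\ga_1=\ga(\e)=\ov\ga_1+\CO(\e)$ on which $|\mu|=1$. For small $\e>0$, the modulus $|\mu|$ has negative $\ga_1$-derivative there. On the curve, $\mu=1+i\nu\e+\CO(\e^2)$ with $\nu^2=T^2\det DG(\xi^*)>0$, so $\mu^j\ne1$ for $j=1,2,3,4$.

It remains to find the sign of $\ell$. From now on $\ga_1=\ga(\e)$, so $k=\CO(\e^2)$. Put $n=1+a^2$, and let a prime denote $d/du$. Since $v'=-v$, the formulas for $f$, $g$, $h$ and \eqref{gh} give
\begin{equation}\label{gg}
gf+h'=k-avf,\qquad g=\om^2-\frac na\,f+\CO(\e^2),\qquad g'=n+\CO(\e).
\end{equation}

\smallskip

{\it Step 2: an amplitude function.} Define
\[
M=q^2+gp^2-2hp,\qquad C_1=fpq+\tfrac13ap^3,\qquad C_2=\om^2p^2q+\tfrac23q^3 .
\]
Differentiation along \eqref{sA} gives the exact identities
\begin{align*}
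\dot M&=-2(gf+h')p^2+g'p^3+2fhp,\\
\dot C_1&=f(q^2-gp^2)-fp^2q+fp\,(h-fq-ap^2),\\
\dot C_2&=2\om^2pq\,(q-fp)+(\om^2p^2+2q^2)(h-gp).
\end{align*}
Write $V\equiv W$ if $V-W$ is the sum of an odd term of order $\CO(\e^4)$ and a term of order $\CO(\e^5)$. Recall that $f$, $p$, $q$ are $\CO(\e)$, that $h$ and $k$ are $\CO(\e^2)$, and that $v=a+f$. By \eqref{gg},
\begin{align*}
\dot M&\equiv2a^2fp^2+np^3+2af^2p^2-2kp^2,\\
\dot C_1&\equiv fM-2\om^2fp^2+\frac{2n}{a}f^2p^2-fp^2q,\\
\dot C_2&\equiv-\om^4p^3-2\om^2fp^2q+h(\om^2p^2+2q^2).
\end{align*}
The cubic terms $fp^2$ and $p^3$ cancel in the derivative of
\[
N=M+\frac{a^2}{\om^2}\,C_1+\frac n{\om^4}\,C_2=\e^2\,\frac{\om^4}{a^2}\,r^2+\CO(\e^3),
\]
which is a positive function. Let $R=\om^2\dot N-a^2fN$. Using $fC_1\equiv0$ and $\om^2+n=3$, we get
\begin{equation}\label{R}
R\equiv6af^2p^2-(a^2+2n)fp^2q-\frac{a^2n}{\om^4}fC_2+\frac n{\om^2}\,h(\om^2p^2+2q^2)-2\om^2kp^2 .
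\end{equation}
In particular, $R=\CO(\e^4)$.

\smallskip

{\it Step 3: the means.} At $\e=0$ we have $\om^2p^2/N=\sin^2\T$ and $q^2/N=\cos^2\T$. The means of $\sin^2\T\cos^2\T$ and $\cos^4\T$ are $1/8$ and $3/8$. So \eqref{cA} and \eqref{gh} give the following table, where ``const'' is independent of $(r,s)$.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c|c|c}
V& f^2p^2& fp^2q& fC_2& h(\om^2p^2+2q^2)& kp^2\\ \hline
\av{\dfrac{V}{\e^2N}}&\dfrac{4s^2+r^2}{8\om^2}&\dfrac{r^2}{8a}&\dfrac{3\om^2r^2}{8a}&\dfrac{12s^2+7r^2}{8a}+\text{const}&\text{const}
\end{array}
\]
Substituting in \eqref{R}, we obtain
\begin{equation}\label{meanR}
\begin{split}
\av{\frac R{\e^2N}}&=\frac{(24a^2+12n)s^2+\big(6a^2-(a^2+2n)\om^2-3a^2n+7n\big)r^2}{8a\om^2}+\text{const}\\
&=\frac{12(1+3a^2)s^2+3(1+2a^2)r^2}{8a\om^2}+\text{const}.
\end{split}
\end{equation}

\smallskip

{\it Step 4: the volume form.} Let $X$ be the vector field \eqref{sA}, and set
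\[
\Omega=N^{\om^2/a^2}e^{\kappa\e s}\,du\wedge dp\wedge dq,\qquad \kappa=\frac{3(1+2\ov a^2)}{4\ov a^3}.
\]
The divergence of $X$ with respect to $\Omega$ is
\[
\operatorname{div}_\Omega X=-f+\frac{\om^2\dot N}{a^2N}+\kappa\e\dot s=\frac{R}{a^2N}+\kappa\e\dot s=\CO(\e^2).
\]
By \eqref{GA}, $\av{\dot s/\e}=-(s^2+r^2/2)/\om^2+\text{const}$. Our choice of $\kappa$ cancels the term in $r^2$ coming from \eqref{meanR}, and leaves
\begin{equation}\label{key}
\av{\e^{-2}\operatorname{div}_\Omega X}=\frac{3(1+4\ov a^2)}{4\ov a^3(2-\ov a^2)}\,s^2+\text{const}.
\end{equation}

The flux form $\iota_X\Omega$ restricts to an area form $\sigma_\e$ on the transversal section $\T=0$. By Liouville's formula, $\Pi^*\sigma_\e=e^\Lambda\sigma_\e$, where $\Lambda$ is the integral of $\operatorname{div}_\Omega X$ along the orbit from $\xi$ to $\Pi(\xi)$. (The variation of the return time contributes nothing, since $\iota_X\iota_X\Omega=0$.) By Lemma \ref{lav}(a) and \eqref{key}, the hypotheses of Lemma \ref{larea} hold, with $L$ of the same sign as $\ov a$. Hence $\ell$ has the sign of $\ov a$.

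For each small $\e>0$, apply Theorem \ref{NS} with $\tau=\ga_1-\ga(\e)$. It gives the interval $J_\e$ and, exactly when $\ov a\tau>0$, a unique invariant closed curve of $\Pi$. The orbits through this curve form the required torus, which is repelling if $\ov a>0$ and attracting if $\ov a<0$. By Step 1, $\f$ is asymptotically stable for $\tau>0$ and unstable for $\tau<0$.
\end{proof}

\section{Examples}\label{sec:ex}

We compare the sign of $\ov a$ with that of the constant $\ell_1$ in \eqref{l1}. With $A=\ov a^2$,
\begin{gather*}
\ell_1=\ov a\sqrt{2-A}\;P(A)-12\pi A^2(16-A^2),\\
P(A)=144+640A-193A^2+12A^3-4A^4 .
\end{gather*}

\subsection{Example 1: the criteria agree}
Since $P>0$ on $[0,2]$, we have $\ell_1<0$ whenever $\ov a<0$. If $0<\ov a\le1$, then $\ov a\sqrt{2-A}\geq A$, $P(A)\ge144+447A$, and $A(16-A^2)\le2+13A$. So
\[
\ell_1\ge A\big(144+447A-38(2+13A)\big)>0 .
\]
The two criteria thus agree for all admissible $\ov a\le1$. This includes the values $\ov a=1/2$ and $\ov a=-39/32$ used in the numerical examples of \cite{CNV}.

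\subsection{Example 2: the criteria disagree}
As $\ov a\to\pm\sqrt2$, we have $\ell_1\to-576\pi$. For instance, $\ov a=7/5$ gives $\ell_1\approx-1568$. For this value and any $\beta_1\ne0$, the statement in \cite{CNV} predicts an asymptotically stable torus. By Theorem \ref{tA}, the torus is unstable and lies on the other side of the curve $\ga(\e)$.

The failure of the criterion \eqref{l1} can also be seen without our computation. System \eqref{sr} is invariant under
\[
(x,y,z,t;a,b,c)\mapsto(-x,y,z,-t;-a,b,-c).
\]
This symmetry exchanges $\ov a$ with $-\ov a$, and attracting tori with repelling ones. So the bifurcating torus cannot be attracting for both $\ov a=7/5$ and $\ov a=-7/5$, although $\ell_1$ is negative at both values.

\section{Discussion}\label{sec:dis}

In both cases, we replaced higher order averaging by a first-order average of a well-chosen quantity. In Case B this quantity is $E$, whose derivative is already of the order at which the periodic solution is selected. Its existence and both multipliers then come from a single $2\times2$ Jacobian. In Case A it is the divergence with respect to $\Omega$, which is already of the order of the Lyapunov coefficient. The factor $1+4\ov a^2$ in \eqref{key} explains why no nondegeneracy condition on $\ov a$ is needed.

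Several ingredients come from earlier work. The formulation of both theorems and the constants $d_0$, $d_1$, $\la_1$, $\la_2$, $\delta$ are those of \cite{CNV}, and the existence statement in Theorem \ref{tA}(i) is due to Llibre \cite{Ll}. Lemma \ref{lav} is classical averaging, and Step 1 of Proposition \ref{p5} follows \cite{CN}. The functions $H$ and $K$ are versions of the known first integrals of the integrable R\"ossler System \cite{LZ,LL}. A power of the amplitude is the usual integrating factor for the truncated zero-Hopf normal form \cite[Section 7.4]{GH}, and the weight in $\Omega$ adapts it to the full system. The relation between $\ell$ and the logarithm of the Jacobian, used in Lemma \ref{larea}, also appears in Tomizawa \cite[Section 4.2]{To}.

The sign of $\ell$ could in principle be extracted from normal form computations such as those of \cite{GM,ZY}, with which we have not made a detailed comparison. What we offer is the direct proof, based on the functions $E$ and $N$, together with the correction of the criterion \eqref{l1}.

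\end{document}
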